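\documentclass[11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Sp}{\mathscr{S}}
\newcommand{\Qs}{\mathscr{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Multilinear matrix weight classes]{Sharp extrapolation for multilinear matrix weight classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

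\begin{document}
\begin{abstract}
We extend the quantitative multilinear limited range extrapolation theorem of Nieraeth to matrix weights, including infinite exponents and the quasi-Banach range. We determine the optimal power of the weight constant for every choice of exponents and matrix sizes. For scalar weights it is Nieraeth's power. For matrix weights it can be strictly larger, in contrast with the linear theory of Bownik and Cruz-Uribe.

We also characterize the tuples of matrix weighted quasi-Banach function spaces into which one can extrapolate, over an arbitrary basis of sets, by a single vector-valued inequality for averaging operators. This sharpens the recent extrapolation theorem of Cao, also in the scalar case.
\end{abstract}
\maketitle

\section{Introduction}
Rubio de Francia's theorem \cite{GR85} turns a weighted estimate at one exponent into weighted estimates at all exponents, with a dependence on the weight constant that was made explicit in \cite{DGPP05}. For the multilinear classes of \cite{LOPTT09} and their limited range versions $A_{\vec p,(\vec r,s)}$, extrapolation is due to Li, Martell, and Ombrosi \cite{LMO}. Infinite exponents were included in \cite{LMMOV} and by Nieraeth \cite{Ni19}, whose theorem is quantitative. It shows that a bound $\phi([\vec w])$ at $\vec q$ yields the bound $C\phi(C[\vec w]^{\gamma_0})$ at $\vec p$, where $\gamma_0=\max(\beta_1,\ldots,\beta_{m+1})$ and
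\begin{equation}\label{eq:beta}
\beta_j:=\frac{\frac1{r_j}-\frac1{q_j}}{\frac1{r_j}-\frac1{p_j}}\quad(j\leq m),\qquad \beta_{m+1}:=\frac{\frac1q-\frac1s}{\frac1p-\frac1s}.
\end{equation}
(The formula displayed in \cite{Ni19} contains a rescaling which cancels when $\phi$ is a power.)

The theory has since developed in two directions. The first concerns matrix weights. Bownik and Cruz-Uribe \cite{BC} proved linear matrix weighted extrapolation with the same power as in the scalar case. Versions for limited ranges, Muckenhoupt bases, and function spaces are in \cite{KNV,CS,Ni24b}. Multilinear matrix weights were introduced by Kakaroumpas and Nieraeth \cite{KN}, but we know of no extrapolation theorem for them. The sharp maximal estimate on which \cite{Ni19} relies was left open for matrix weights in \cite{KN}.

The second direction concerns function spaces, see \cite{CMM,Ni23}. Solving a problem from \cite{Ni23}, Cao \cite{Ca} recently showed that one can extrapolate from the scalar multilinear classes into tuples of Banach function spaces on which an $(m+1)$-sublinear maximal operator is bounded. His bound is in terms of the norm of that operator. As this norm does not depend on $\vec q$, it does not recover the power $\gamma_0$.

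In this paper we prove a sharp result in each direction. One might expect the theorem of \cite{Ni19} to hold unchanged for $d_j\times d_j$ matrix weights. This is false. Theorem~\ref{thm:A} shows that extrapolation does hold in the whole range, but that the optimal power is
\begin{equation}\label{eq:gamma}
\gamma(\bm\beta):=\max\Big(\beta_1,\ldots,\beta_{m+1},\ \max_{j\leq m,\ d_j\geq2}(\beta_j+\beta_{m+1}-1)\Big),
\end{equation}
where the last entry is omitted if all $d_j=1$. For $m=1$ one of $\beta_1,\beta_2$ is at most $1$, so the new term is invisible and we recover the power in \cite{BC}. For $\vec r=(1,1)$, $s=\infty$, $\vec q=(1,\infty)$, $\vec p=(\infty,2)$, and $d_2\geq2$, we have $\gamma_0=2$ and $\gamma=3$.

Theorem~\ref{thm:B} replaces the maximal operator in Cao's theorem by a condition that is necessary and sufficient for the given $\vec q$, and whose constant is the correct one. It allows matrix weights, quasi-Banach spaces, and any collection of sets in place of cubes.

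\subsection{Weights from vector-valued inequalities}
To extrapolate from the matrix weights $W_j$ we only use scalar multiples $v_jW_j$. With an extra weight $v_{m+1}$ for the dual variable, the task is to find weights that satisfy a Muckenhoupt type condition together with the relation $\prod_{j=1}^{m+1}v_j=1$.

Given majorants of the data, a separation argument converts a vector-valued inequality into weights satisfying the first requirement. This is the idea of Maurey and Rubio de Francia, see \cite[Chapter VI]{GR85}. To obtain the second requirement, we feed the result back in as new majorants. The products of the successive weights are then quotients $U_{i+1}/U_i$, which telescope when we take geometric means.

For linear operators on Banach function spaces, related results are the $\ell^2$-factorization theorem of Kalton, Lorist, and Weis \cite{KLW}, applied to averaging operators in \cite{Ni24a}, and Rutsky's fixed point arguments \cite{Ru}. Stopping times and convex analysis are also used in \cite{Ca}. Our lower bounds use a triangular weight over a Cantor set. Bu, Yang, and Yuan \cite{BYY} used weights of this kind for singular integrals, following the disproof of the matrix $A_2$ conjecture \cite{DPTV} and its extension \cite{JQWX}.

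The paper has three further sections.
\begin{itemize}
\item Section~\ref{sec:weights} states the main results and proves sharp estimates for sparse forms.
\item Section~\ref{sec:proof} constructs the weights and proves the main results.
\item Section~\ref{sec:app} treats function spaces, maximal operators, and Calder\'on--Zygmund operators.
\end{itemize}

\section{Multilinear matrix weight classes}\label{sec:weights}
\subsection{Setting and main results}
Let $\Omega$ be a $\sigma$-finite measure space and let $\Qs$ be a non-empty collection of sets of positive finite measure. By the \emph{Euclidean setting} we mean $\R^n$ with the collection of all cubes. We write $|E|$ for the measure of $E$, and $\la f\ra_{t,E}:=|E|^{-1/t}\|f\chi_E\|_{L^t}$ for $t\in(0,\infty]$.

A weight is a measurable function with values in $(0,\infty)$ a.e. Fix $d_1,\ldots,d_m\geq1$. We denote by $\vec W=(W_1,\ldots,W_m)$ a tuple of measurable, a.e.\ positive definite $d_j\times d_j$ matrix functions, and we put $W:=W_1\otimes\cdots\otimes W_m$. Arrows denote $m$-tuples and boldface denotes $(m+1)$-tuples. For non-negative functions and $\bm t\in(0,\infty]^{m+1}$ we set
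\[
A^{t}_{j,Q}f(x):=\big\la\|W_j(x)W_j(\cdot)^{-1}\|f\big\ra_{t,Q},\qquad
\Lambda_Q^{\bm t}(\bm f):=\Big\la f_{m+1}\prod_{j=1}^mA^{t_j}_{j,Q}f_j\Big\ra_{t_{m+1},Q}.
\]

Let $\vec r\in(0,\infty)^m$ and $s\in(0,\infty]$. For $\vec p\in(0,\infty]^m$ we put $\frac1p:=\sum_{j=1}^m\frac1{p_j}$. We write $\vec p\geq(\vec r,s)$ if $p_j\geq r_j$ for all $j$ and $p\leq s$, and $\vec p>(\vec r,s)$ if all these inequalities are strict. We define
\[
\frac1{\hat p_j}:=\frac1{r_j}-\frac1{p_j}\quad(j\leq m),\qquad\frac1{\hat p_{m+1}}:=\frac1p-\frac1s.
\]
Thus $\beta_j=\hat p_j/\hat q_j$ in \eqref{eq:beta}.

\begin{definition}
For $\vec p\geq(\vec r,s)$ we write $\vec W\in A_{\vec p,(\vec r,s)}$ if
\[
[\vec W]_{\vec p,(\vec r,s)}:=\sup_{Q\in\Qs}\Lambda_Q^{\hat{\bm p}}(1,\ldots,1)<\infty.
\]
\end{definition}
For scalar weights this is the constant of \cite{Ni19}. For $\vec r=(1,\ldots,1)$ and $s=\infty$ it is the Roudenko type constant of \cite{KN}.

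We consider tuples $(f_1,\ldots,f_m,h)$ of measurable functions, where $f_j$ takes values in $\C^{d_j}$ and $h$ in $\bigotimes_j\C^{d_j}$. Our hypothesis is that, for some $\vec q\geq(\vec r,s)$ and an increasing function $\phi$,
\begin{equation}\label{eq:hyp}
\|Vh\|_{L^q}\leq\phi([\vec V]_{\vec q,(\vec r,s)})\prod_{j=1}^m\|V_jf_j\|_{L^{q_j}}\qquad\text{for all }\vec V\in A_{\vec q,(\vec r,s)}.
\end{equation}
Such inequalities are asserted only when the norms on the right are finite. Constants depend only on $m$, the $d_j$, the exponents, the dimension $n$ in the Euclidean setting, and the quasi-triangle constants of the spaces involved.

\begin{theorem}[Sharp extrapolation for multilinear matrix weights]\label{thm:A}
In the Euclidean setting, let $\vec q\geq(\vec r,s)$ and $\vec p>(\vec r,s)$, and let $\gamma=\gamma(\bm\beta)$ be given by \eqref{eq:beta} and \eqref{eq:gamma}. If \eqref{eq:hyp} holds, then for all $\vec W\in A_{\vec p,(\vec r,s)}$ we have
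\begin{equation}\label{eq:concl}
\|Wh\|_{L^p}\leq C\phi\big(C[\vec W]_{\vec p,(\vec r,s)}^{\gamma}\big)\prod_{j=1}^m\|W_jf_j\|_{L^{p_j}}.
\end{equation}
For every choice of $n$, of the $d_j$, and of the exponents, this becomes false if $\gamma$ is replaced by a smaller non-negative number, already for $\phi(t)=t$.
\end{theorem}

We return to general $\Omega$ and $\Qs$. A quasi-Banach function space is a complete quasi-normed ideal of measurable functions that contains a weight, see \cite{LoN}. For such spaces we define $X^\kappa$ and the product $X_1\cdots X_m$ by
\[
\|f\|_{X^\kappa}:=\big\||f|^{1/\kappa}\big\|_X^\kappa,\qquad \|h\|_{X_1\cdots X_m}:=\inf\Big\{\prod_j\|F_j\|_{X_j}:|h|\leq\prod_j|F_j|\Big\}.
\]
For a finite sequence of functions we write $\|f_k\|_{X(\ell^q)}:=\big\|\|(f_k)_k\|_{\ell^q}\big\|_X$.

\begin{definition}
Let $X:=X_1\cdots X_m$ and $\vec q\geq(\vec r,s)$. We denote by $K_{\vec q}(\vec X,\vec W)$ the smallest $K\in[0,\infty]$ such that
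\[
\Big\|b_k\prod_{j=1}^mA^{r_j}_{j,Q_k}f_{j,k}\Big\|_{X(\ell^q)}\leq K\prod_{j=1}^m\|f_{j,k}\|_{X_j(\ell^{q_j})}
\]
for all finite sequences $Q_k\in\Qs$, $0\leq f_{j,k}\in X_j$, and $b_k\geq0$ supported in $Q_k$ with $\la b_k\ra_{s,Q_k}\leq1$.
\end{definition}
When $s=\infty$ it suffices to take $b_k=\chi_{Q_k}$.

\begin{theorem}[Characterization of extrapolation]\label{thm:B}
Let $X_1,\ldots,X_m$ be quasi-Banach function spaces and let $X=X_1\cdots X_m$. Assume that $X^\kappa$ is a Banach function space with the Fatou property for some $\kappa>0$. Let $\vec q\geq(\vec r,s)$, let $\vec W$ be arbitrary, and put $K:=K_{\vec q}(\vec X,\vec W)$.
\begin{enumerate}[(i)]
\item If $K<\infty$, then \eqref{eq:hyp} implies
\[
\|Wh\|_X\leq C\phi(CK)\prod_{j=1}^m\|W_jf_j\|_{X_j}.
\]
\item Conversely, if $\|Wh\|_X\leq B\prod_j\|W_jf_j\|_{X_j}$ for every tuple that satisfies \eqref{eq:hyp} with $\phi(t)=t$, then $K\leq CB$.
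\end{enumerate}
\end{theorem}

\begin{remark}
The assumption on $X$ holds with $\frac1\kappa=\sum_j\frac1{\kappa_j}$ if each $X_j^{\kappa_j}$ is a Banach function space with the Fatou property \cite{Lo69,Sc10}. We do not know whether it can be removed. The optimality in both theorems concerns the argument of $\phi$ in a bound that is valid for all $\phi$. We do not claim that these bounds are best possible for each individual $\phi$.
\end{remark}

From now on we mostly work with $(m+1)$-tuples. For these we always assume that $r_1,\ldots,r_{m+1}\in(0,\infty)$, and we write $\frac1{\hat p_j}=\frac1{r_j}-\frac1{p_j}$ for all $j\leq m+1$. This agrees with the notation above if, for some $\kappa\leq p$ with $\kappa<s$, we set
\begin{equation}\label{eq:dual}
\frac1{p_{m+1}}:=\frac1\kappa-\frac1p,\qquad\frac1{r_{m+1}}:=\frac1\kappa-\frac1s.
\end{equation}
If $v_1,\ldots,v_{m+1}$ are weights with $\prod_jv_j=1$, then
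\begin{equation}\label{eq:mult}
[(v_1W_1,\ldots,v_mW_m)]_{\vec q,(\vec r,s)}=\sup_{Q\in\Qs}\Lambda_Q^{\hat{\bm q}}(\bm v^{-1}).
\end{equation}

\subsection{Reducing matrices}
Inequalities between Hermitian matrices are meant in the sense of quadratic forms. The following lemma is a standard tool, see \cite{KN} for the case $t<1$.

\begin{lemma}\label{lem:red}
Let $t\in(0,\infty]$ and let $S\geq0$ be a $d\times d$ matrix function on a measure space with $\|S\|^{1/2}\in L^t$. There is a matrix $R\geq0$ such that
\[
\|\tr(BS)^{1/2}\|_{L^t}\eqsim\tr(BR)^{1/2}\qquad\text{for all }B\geq0,
\]
with constants depending only on $d$ and $t$.
\end{lemma}
\begin{proof}
Put $\rho(u):=\||S^{1/2}u|\|_{L^t}$. Then $\rho^{\min(t,1)}$ is subadditive. After factoring out its null space, we may assume that $\rho$ is a quasi-norm. Choose $u_1,\ldots,u_d$ in its unit ball maximizing $|\det(u_1,\ldots,u_d)|$. By Cramer's rule,
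\[
\max_i|c_i|\leq\rho\Big(\sum_ic_iu_i\Big)\lesssim\max_i|c_i|.
\]
Hence $\rho(u)\eqsim|R^{1/2}u|$ for some $R\geq0$. This is the assertion for $B=uu^*$, and every $B\geq0$ is a sum of $d$ such matrices.
\end{proof}

We call $R$ a \emph{$t$-reducing matrix} of $S$. On a set $E\subseteq\Omega$ we use the normalized measure. If $S$ is positive definite, then so is $R$. Put
\[
S_j:=W_j^{-2}\quad(j\leq m),\qquad S_{m+1}:=W^2,\qquad\tau(\bm R):=\tr\big((R_1\otimes\cdots\otimes R_m)R_{m+1}\big).
\]
On non-negative matrices, $\tau$ is of the form $\tr(B\,\cdot)$ with $B\geq0$ in each variable. In particular it is increasing. Comparing operator and Hilbert--Schmidt norms gives
\begin{equation}\label{eq:kernel}
\prod_{j=1}^m\|W_j(x)W_j(y_j)^{-1}\|^2\eqsim\tau\big(S_1(y_1),\ldots,S_m(y_m),S_{m+1}(x)\big).
\end{equation}
Suppose that $F_j\|S_j\|^{1/2}\in L^{t_j}(Q)$ and that $R_j$ is a $t_j$-reducing matrix of $F_j^2S_j$ on $Q$. Applying Lemma~\ref{lem:red} in one variable at a time, we obtain
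\begin{equation}\label{eq:tau}
\Lambda^{\bm t}_Q(\bm F)^2\eqsim\tau(\bm R).
\end{equation}

\begin{lemma}\label{lem:major}
Let $F_1,\ldots,F_{m+1}$ be weights with $\Lambda_Q^{\bm t}(\bm F)<\infty$. Then the matrices $R_j$ above exist and are positive definite. The functions $a_j:=\tr(R_j^{-1}S_j)^{1/2}$ satisfy $\la a_jF_j\ra_{t_j,Q}\eqsim1$ and
\[
\Lambda_{Q'}^{\bm r}(\bm g)\lesssim\Lambda_Q^{\bm t}(\bm F)\prod_{j=1}^{m+1}\la a_jg_j\ra_{r_j,Q'}\qquad\text{for all }Q'\subseteq Q,\ \bm g\geq0.
\]
\end{lemma}
\begin{proof}
For $j\leq m$ we have $A_{j,Q}^{t_j}F_j(x)<\infty$ for a.e.\ $x\in Q$, so $F_j\|W_j^{-1}\|\in L^{t_j}(Q)$. Then
\[
\prod_{j\leq m}A_{j,Q}^{t_j}F_j\eqsim\tau(R_1,\ldots,R_m,S_{m+1})^{1/2}
\]
dominates a positive multiple of $\|W\|$, so also $F_{m+1}\|W\|\in L^{t_{m+1}}(Q)$. The first estimate is Lemma~\ref{lem:red} with $B=R_j^{-1}$. The second follows from $S_j\leq a_j^2R_j$, \eqref{eq:kernel}, and \eqref{eq:tau}.
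\end{proof}

\begin{lemma}\label{lem:test}
Let $\bm r\leq\bm q$ and let $v_1,\ldots,v_{m+1}$ be weights. Suppose that $\Lambda_Q^{\bm r}(\bm g)\leq B$ whenever $\la g_jv_j\ra_{q_j,Q}\leq1$ for all $j$. Then $\Lambda_Q^{\hat{\bm q}}(\bm v^{-1})\lesssim B$.
\end{lemma}
\begin{proof}
By monotone convergence it suffices to estimate $\Lambda_Q^{\hat{\bm q}}(\bm F)$ for weights $F_j\leq v_j^{-1}$ such that $F_j\|S_j\|^{1/2}$ is bounded. Let $R_j$ be a $\hat q_j$-reducing matrix of $F_j^2S_j$ on $Q$.

Fix $j$ and put $\rho_g(u):=\la gF_j|S_j^{1/2}u|\ra_{r_j,Q}$. By H\"older's inequality and its converse, the supremum of $\rho_g(u)$ over $\la g\ra_{q_j,Q}\leq1$ is comparable to $|R_j^{1/2}u|$. Take an $\eps$-net $(u_i)$ in the unit sphere of the norm $|R_j^{1/2}\cdot|$, of cardinality depending only on $\eps$ and the matrix size. Choose $g^i\geq0$ with $\la g^i\ra_{q_j,Q}\leq1$ and $\rho_{g^i}(u_i)\gtrsim1$.

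Let $\theta:=\min(r_j,1)$. If $u$ is within distance $\eps$ of $u_i$, then $\rho_{g^i}(u)^\theta\geq c-C\eps^\theta$. Thus, for a fixed small $\eps$, the function $g_j:=\max_ig^i$ satisfies $\la g_j\ra_{q_j,Q}\lesssim1$ and $\rho_{g_j}(u)\gtrsim|R_j^{1/2}u|$ for all $u$. This means that an $r_j$-reducing matrix of $(g_jF_j)^2S_j$ dominates $cR_j$. By \eqref{eq:tau},
\[
\Lambda_Q^{\hat{\bm q}}(\bm F)\lesssim\Lambda_Q^{\bm r}(g_1F_1,\ldots,g_{m+1}F_{m+1})\lesssim B.\qedhere
\]
\end{proof}

\subsection{Quantitative properties of the weight classes: sparse forms}
In this subsection we are in the Euclidean setting. A finite collection $\Sp$ in a dyadic grid is \emph{sparse} if there are disjoint sets $E_P\subseteq P$, $P\in\Sp$, with $|P|\leq2|E_P|$. Taking the supremum over all such collections, we put
\[
\Lambda^*_{\bm r,\kappa}(\bm F):=\sup_{\Sp}\Big(\sum_{P\in\Sp}|P|\Lambda_P^{\bm r}(\bm F)^\kappa\Big)^{1/\kappa}.
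\]

\begin{proposition}\label{prop:sparse}
Let $r_j<p_j\leq\infty$ and $\sum_{j=1}^{m+1}\frac1{p_j}=\frac1\kappa>0$. Suppose that $N:=\sup_Q\Lambda_Q^{\hat{\bm p}}(1,\ldots,1)<\infty$. Then
\[
\Lambda^*_{\bm r,\kappa}(\bm F)\lesssim N^{\gamma}\prod_{j=1}^{m+1}\|F_j\|_{L^{p_j}},\qquad\gamma:=\gamma\Big(\frac{\hat p_1}{r_1},\ldots,\frac{\hat p_{m+1}}{r_{m+1}}\Big).
\]
\end{proposition}

The proof needs two lemmas. Fix a sparse collection $\Sp$. Let $R_{j,E}$ denote a $\hat p_j$-reducing matrix of $S_j$ on $E$, which exists for bounded $E$ by Lemma~\ref{lem:major}. For $P\in\Sp$ put
\[
a_{j,P}:=\tr(R_{j,P}^{-1}S_j)^{1/2},\qquad\delta_{j,P}:=\max\{\delta:\delta^2R_{j,P}\leq R_{j,E_P}\}.
\]
Since $|P|\leq2|E_P|$, we have $R_{j,E_P}\lesssim R_{j,P}$ and $0<\delta_{j,P}\lesssim1$.

The first lemma is a Carleson embedding, in the spirit of \cite{CT19}. The summation by parts in its proof is as in \cite{COV04}.

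\begin{lemma}\label{lem:carl}
If $p_j<\infty$, then $\sum_{P\in\Sp}|P|\delta_{j,P}^{\hat p_j}\la a_{j,P}f\ra_{r_j,P}^{p_j}\lesssim\|f\|_{L^{p_j}}^{p_j}$.
\end{lemma}
\begin{proof}
We drop the index $j$ and write $t:=\hat p_j$ and $u:=t/r=(p/r)'$. Let $0\leq f\in L^p$, and denote the sum, which is finite, by $\Sigma$. Put
\[
c_P:=\delta_P^t\la a_Pf\ra_{r,P}^{p-r},\qquad H:=\sum_{P\in\Sp}c_Pa_P^r\chi_P,\qquad H_P:=\sum_{P'\in\Sp,\,P'\supseteq P}c_{P'}a_{P'}^r.
\]
Then $\Sigma=\int f^rH\leq\|f\|_{L^p}^r\|H\|_{L^u}$. So it suffices to prove $\|H\|_{L^u}^u\lesssim\Sigma$.

Apply Lemma~\ref{lem:red} with exponent $r$ to the function $P'\mapsto R_{P'}^{-1}$ on the cubes $P'\supseteq P$, with masses $c_{P'}$. This gives a matrix $B_P\geq0$ with $H_P^{1/r}\eqsim\tr(B_PS)^{1/2}$ pointwise. Hence
\[
\la H_P\ra_{u,P}\eqsim\tr(B_PR_P)^{r/2}\leq\delta_P^{-r}\tr(B_PR_{E_P})^{r/2}\eqsim\delta_P^{-r}\la H_P\ra_{u,E_P}\leq\delta_P^{-r}\la H\ra_{u,E_P}.
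\]
The cubes containing a given point form a chain, so $H^u\leq u\sum_Pc_Pa_P^rH_P^{u-1}\chi_P$. Since $\la a_P^r\ra_{u,P}\eqsim1$, two applications of H\"older's inequality give
\[
\|H\|_{L^u}^u\lesssim\sum_P|P|c_P\delta_P^{-r(u-1)}\la H\ra_{u,E_P}^{u-1}\lesssim\Big(\sum_P|P|c_P^u\delta_P^{-t(u-1)}\Big)^{1/u}\|H\|_{L^u}^{u-1}.
\]
The last sum equals $\Sigma$, because $(p-r)u=p$. As $H\in L^u$, the assertion follows.
\end{proof}

For scalar weights the product of all $m+1$ numbers $\delta_{j,P}$ is at least $c/N$, which is the mechanism behind the sharp bounds in \cite{LMS14,Ni19}. For matrices we only have the following two inequalities. This is the source of the new term in \eqref{eq:gamma}.

\begin{lemma}\label{lem:delta}
For every $P\in\Sp$ we have
\[
\prod_{j=1}^m\delta_{j,P}\gtrsim\frac1N\qquad\text{and}\qquad\delta_{m+1,P}\prod_{j\leq m,\ d_j=1}\delta_{j,P}\gtrsim\frac1N.
\]
\end{lemma}
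\begin{proof}
Write $E:=E_P$, $R_P:=\bigotimes_{j\leq m}R_{j,P}$, and $R_E:=\bigotimes_{j\leq m}R_{j,E}$. By \eqref{eq:tau} we have $\tr(R_PR_{m+1,P})\lesssim N^2$, so that $R_{m+1,P}\lesssim N^2R_P^{-1}$.

Next, $\la\tr(R_{j,E}^{-1}S_j)^{1/2}\ra_{\hat p_j,E}\eqsim1$. By Chebyshev's inequality there is a point $y\in E$ with $S_j(y)\lesssim R_{j,E}$ for all $j\leq m+1$. Since $S_{m+1}(y)$ is the inverse of $\bigotimes_{j\leq m}S_j(y)$, it follows that $R_E^{-1}\lesssim R_{m+1,E}$.

These two facts give
\[
R_P\lesssim N^2R_{m+1,P}^{-1}\lesssim N^2R_{m+1,E}^{-1}\lesssim N^2R_E.
\]
Evaluate this at $u_1\otimes\cdots\otimes u_m$, where $u_j\neq0$ satisfies $|R_{j,E}^{1/2}u_j|=\delta_{j,P}|R_{j,P}^{1/2}u_j|$. This proves the first inequality.

For the second, note that $R_{j,P}^{-1}\lesssim R_{j,E}^{-1}$ for all $j$, and that $R_{j,P}^{-1}=\delta_{j,P}^2R_{j,E}^{-1}$ if $d_j=1$. With $\Delta:=\prod_{j\leq m,\,d_j=1}\delta_{j,P}$ we obtain
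\[
R_{m+1,P}\lesssim N^2R_P^{-1}\lesssim N^2\Delta^2R_E^{-1}\lesssim N^2\Delta^2R_{m+1,E}.
\]
That is, $\delta_{m+1,P}\gtrsim(N\Delta)^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Put $e_j:=\hat p_j/p_j=\hat p_j/r_j-1$. Let $e'$ and $e''$ be the maxima of $e_j$ over those $j\leq m$ with $d_j=1$ and $d_j\geq2$, respectively, an empty maximum being $0$. Then $\gamma-1=\max(e',e''+e_{m+1})$.

Fix $P$, and put $x_j:=\log(C/\delta_{j,P})\geq0$ and $x':=\sum_{j\leq m,\,d_j=1}x_j$. By Lemma~\ref{lem:delta}, both $\sum_{j\leq m,\,d_j\geq2}x_j$ and $x_{m+1}$ are at most $\log(C'N)-x'$. Therefore
\[
\sum_{j=1}^{m+1}e_jx_j\leq e'x'+(e''+e_{m+1})(\log(C'N)-x')\leq(\gamma-1)\log(C'N).
\]
Together with Lemma~\ref{lem:major}, this gives
\[
\Lambda_P^{\bm r}(\bm F)\lesssim N\prod_{j=1}^{m+1}\la a_{j,P}F_j\ra_{r_j,P}\lesssim N^\gamma\prod_{j=1}^{m+1}\delta_{j,P}^{e_j}\la a_{j,P}F_j\ra_{r_j,P}.
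\]
If $p_j=\infty$, then $e_j=0$ and $\hat p_j=r_j$, so the $j$-th factor is $\lesssim\|F_j\|_{L^\infty}$. To the other factors we apply H\"older's inequality in the sum over $P$, and then Lemma~\ref{lem:carl}.
\end{proof}

Sparse forms control the vector-valued forms that we need, for arbitrary $\vec W$.

\begin{lemma}\label{lem:dom}
Let $\bm r\leq\bm q$ and $\sum_{j=1}^{m+1}\frac1{q_j}=\frac1\kappa>0$. Let $(Q_k)$ be a finite sequence of cubes, let $f_{j,k}\geq0$, and let $F_j\geq\|(f_{j,k})_k\|_{\ell^{q_j}}$ be weights. Then
\[
\sum_k|Q_k|\Lambda_{Q_k}^{\bm r}(\bm f_k)^\kappa\lesssim\Lambda^*_{\bm r,\kappa}(\bm F)^\kappa.
\]
\end{lemma}
\begin{proof}
Assume that the right-hand side is finite. Every cube lies in a cube of comparable size from one of $3^n$ dyadic grids \cite{LN19}, so we may assume that all $Q_k$ belong to one grid. For a cube $P$, let $a_{j,P}$ now denote the functions given by Lemma~\ref{lem:major} for $\Lambda_P^{\bm r}(\bm F)$. Put $\sigma_{j,P}:=(a_{j,P}F_j)^{r_j}$, so that $\la\sigma_{j,P}\ra_{1,P}\eqsim1$.

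Let $\Sp$ contain the maximal $Q_k$. Recursively, for $P\in\Sp$, add the maximal cubes $Q_k\subseteq P$ for which $\la\sigma_{j,P}\ra_{1,Q_k}>A$ for some $j$. If $A$ is a large constant, these cubes cover at most half of $P$. Thus $\Sp$ is sparse.

Fix $P\in\Sp$ and consider those $k$ for which $P$ is the smallest cube of $\Sp$ containing $Q_k$. For these, $\la\sigma_{j,P}\ra_{1,Q_k}\leq A$ for all $j$. Put $g_{j,k}:=(f_{j,k}/F_j)^{q_j}$ if $q_j<\infty$, so that $\sum_kg_{j,k}\leq1$. By H\"older's inequality,
\[
\la a_{j,P}f_{j,k}\ra_{r_j,Q_k}\leq\la g_{j,k}\sigma_{j,P}\ra_{1,Q_k}^{1/q_j}\la\sigma_{j,P}\ra_{1,Q_k}^{1/\hat q_j}\lesssim\la g_{j,k}\sigma_{j,P}\ra_{1,Q_k}^{1/q_j},
\]
where factors with exponent $1/q_j=0$ are read as $1$. By Lemma~\ref{lem:major}, the sum over these $k$ is at most a constant times
\[
\Lambda_P^{\bm r}(\bm F)^\kappa\sum_k\prod_j\Big(\int_{Q_k}g_{j,k}\sigma_{j,P}\Big)^{\kappa/q_j}\leq\Lambda_P^{\bm r}(\bm F)^\kappa\prod_j\Big(\int_P\sigma_{j,P}\Big)^{\kappa/q_j}\lesssim|P|\Lambda_P^{\bm r}(\bm F)^\kappa.
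\]
It remains to sum over $P\in\Sp$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}
\subsection{Construction of the weights}
Both main results are derived from the following theorem, which holds for general $\Omega$ and $\Qs$.

\begin{theorem}\label{thm:main}
Let $\bm r\leq\bm q$ and $\sum_{j=1}^{m+1}\frac1{q_j}=\frac1\kappa>0$. Let $X_1,\ldots,X_{m+1}$ be quasi-Banach function spaces with $X_1\cdots X_{m+1}=L^\kappa$ isometrically. Suppose that
\begin{equation}\label{eq:vv}
\Big(\sum_k|Q_k|\Lambda_{Q_k}^{\bm r}(\bm f_k)^\kappa\Big)^{1/\kappa}\leq K\prod_{j=1}^{m+1}\|f_{j,k}\|_{X_j(\ell^{q_j})}
\end{equation}
for all finite sequences $Q_k\in\Qs$ and $0\leq f_{j,k}\in X_j$. Then for all $f_j\in X_j$ there are weights $v_1,\ldots,v_{m+1}$ with $\prod_jv_j=1$ such that
\begin{equation}\label{eq:good}
\sup_{Q\in\Qs}\Lambda_Q^{\hat{\bm q}}(\bm v^{-1})\leq CK,\qquad\|f_jv_j\|_{L^{q_j}}\leq C\|f_j\|_{X_j}\quad(j\leq m+1).
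\end{equation}
\end{theorem}

We first construct weights without the product condition.

\begin{lemma}\label{lem:sep}
Under the assumptions of Theorem~\ref{thm:main}, let $F_j\in X_j$ be weights. There is a function $u\geq0$ with $\|u\|_{L^\kappa}\leq1$ such that, for every weight $U\geq u$, the weights $v_j:=U^{\kappa/q_j}/F_j$ satisfy
\[
\sup_{Q\in\Qs}\Lambda_Q^{\hat{\bm q}}(\bm v^{-1})\lesssim K\prod_j\|F_j\|_{X_j}.
\]
\end{lemma}
\begin{proof}
Put $A:=(K\prod_j\|F_j\|_{X_j})^\kappa$ and $J:=\{j:q_j<\infty\}$. For $0\leq\psi\in L^\infty$, let $\Psi(\psi)$ be the supremum of
\[
\sum_k|Q_k|\Lambda_{Q_k}^{\bm r}(g_{1,k}F_1,\ldots,g_{m+1,k}F_{m+1})^\kappa
\]
over all finite sequences $Q_k\in\Qs$ and $g_{j,k}\geq0$ such that $\sum_{j\in J}\sum_kg_{j,k}^{q_j}\leq\psi$ and $g_{j,k}\leq1$ for $j\notin J$. Concatenating sequences shows that $\Psi$ is superadditive. It is positively homogeneous since $\sum_{j\in J}\kappa/q_j=1$, and $\Psi(\psi)\leq A\|\psi\|_{L^\infty}$ by \eqref{eq:vv}.

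By the sandwich form of the Hahn--Banach theorem, there is a linear functional $\lambda$ on real $L^\infty$ with $\lambda(\psi)\leq\|\psi^+\|_{L^\infty}$ for all $\psi$, and $\Psi(\psi)\leq A\lambda(\psi)$ for $\psi\geq0$. In particular $\lambda$ is positive and of norm at most $1$. By the Yosida--Hewitt decomposition \cite{YH52}, there are $u\geq0$ with $\|u\|_{L^\kappa}\leq1$ and sets $\Omega_i\uparrow\Omega$ such that $\lambda(\psi)=\int\psi u^\kappa$ whenever $\psi$ is supported in some $\Omega_i$.

Taking sequences of length one, we obtain
\[
|Q|\Lambda_Q^{\bm r}(g_1F_1,\ldots,g_{m+1}F_{m+1})^\kappa\leq A\sum_{j\in J}\int_Qg_j^{q_j}U^\kappa
\]
whenever $g_j\leq1$ for $j\notin J$. This holds first for bounded $g_j\geq0$ supported in $Q\cap\Omega_i$, and then in general by monotone convergence. If $\la g_jF_jv_j\ra_{q_j,Q}\leq1$ for all $j$, the right-hand side is at most $(m+1)A|Q|$. Now apply Lemma~\ref{lem:test}.
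\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After normalizing and enlarging the $f_j$, we may assume that they are weights of norm $1$. We construct weights $F_j^i\geq f_j$ with $\|F_j^i\|_{X_j}\lesssim1$ uniformly in $i$, starting with $F_j^0:=f_j$. Given $\bm F^i$, let $u_i$ be as in Lemma~\ref{lem:sep}. Choose $G_j\geq0$ with $u_i\leq\prod_jG_j$ and $\|G_j\|_{X_j}\leq2$, and put $F_j^{i+1}:=f_j+G_j$. Define
\[
U_i:=\prod_{j=1}^{m+1}F_j^i,\qquad v_j^i:=\frac{U_{i+1}^{\kappa/q_j}}{F_j^i}.
\]
Then $\|U_i\|_{L^\kappa}\lesssim1$, $U_{i+1}\geq u_i$, and $f_jv_j^i\leq U_{i+1}^{\kappa/q_j}$. Hence every $\bm v^i$ satisfies \eqref{eq:good}, with $C$ independent of $i$. Moreover,
\begin{equation}\label{eq:tele}
\prod_{j=1}^{m+1}v_j^i=\frac{U_{i+1}}{U_i}.
\end{equation}

Choose a probability measure $\nu$ with a bounded, strictly positive density such that $\log f_j\in L^2(\nu)$ for all $j$. We have
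\[
0\leq\log(F_j^i/f_j)\leq\log(U_i/U_0)\leq\log^+U_i+|\log U_0|,\qquad(\log^+U_i)^2\lesssim U_i^\kappa.
\]
So the sequences $\log U_i$, $\log F_j^i$, and $\log v_j^i$ are bounded in $L^2(\nu)$.

Let $\mathcal C$ be the set of real $\bm\psi\in L^2(\nu)^{m+1}$ for which the weights $e^{\psi_j}$ satisfy \eqref{eq:good} with the above constant. It is convex by H\"older's inequality and closed by Fatou's lemma, hence weakly closed. The means $\psi_j^I:=\frac1I\sum_{i=0}^{I-1}\log v_j^i$ form a bounded sequence in $\mathcal C$, and by \eqref{eq:tele},
\[
\sum_{j=1}^{m+1}\psi_j^I=\frac1I\log\frac{U_I}{U_0}\to0\quad\text{in }L^2(\nu).
\]
Thus a weak cluster point $\bm\psi$ lies in $\mathcal C$ and satisfies $\sum_j\psi_j=0$. The weights $v_j:=e^{\psi_j}$ have the required properties.
\end{proof}

\subsection{The extrapolation theorems}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
Decreasing $\kappa$ preserves the assumption on $X$, so we may assume that $\kappa\leq q$ and $\kappa<s$. Define $q_{m+1}$ and $r_{m+1}$ as in \eqref{eq:dual}, and let $X_{m+1}$ be given by
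\[
\|g\|_{X_{m+1}}:=\sup_{\|f\|_X\leq1}\|fg\|_{L^\kappa}.
\]
Thus $X_{m+1}^\kappa$ is the K\"othe dual of $X^\kappa$. A Banach function space $Y$ with the Fatou property satisfies $Y''=Y$ and $Y\cdot Y'=L^1$ isometrically, by the theorems of Lorentz--Luxemburg and Lozanovskii \cite{LoN,Lo69}. Hence
\[
\|f\|_X=\sup_{\|g\|_{X_{m+1}}\leq1}\|fg\|_{L^\kappa},\qquad X_1\cdots X_{m+1}=L^\kappa.
\]
By H\"older's inequality and its converse, we also have
\[
\|T_k\|_{X(\ell^q)}=\sup_{\|g_k\|_{X_{m+1}(\ell^{q_{m+1}})}\leq1}\Big(\sum_k\|T_kg_k\|_{L^\kappa}^\kappa\Big)^{1/\kappa},\qquad\sup_{\la b\ra_{s,Q}\leq1}\la bG\ra_{\kappa,Q}=\la G\ra_{r_{m+1},Q}
\]
for measurable functions $T_k$ and $G$. It follows that
\begin{equation}\label{eq:best}
K_{\vec q}(\vec X,\vec W)\text{ is the best constant in \eqref{eq:vv}}.
\end{equation}

(i) Let $g\in X_{m+1}$ and apply Theorem~\ref{thm:main} to $(|W_1f_1|,\ldots,|W_mf_m|,g)$. Put $V_j:=v_jW_j$, so that $W=v_{m+1}V$. By \eqref{eq:mult} we have $[\vec V]_{\vec q,(\vec r,s)}\leq CK$. Therefore
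\begin{equation}\label{eq:final}
\|gWh\|_{L^\kappa}\leq\|gv_{m+1}\|_{L^{q_{m+1}}}\|Vh\|_{L^q}\leq\phi(CK)\|gv_{m+1}\|_{L^{q_{m+1}}}\prod_{j=1}^m\|v_jW_jf_j\|_{L^{q_j}}.
\end{equation}
Now use \eqref{eq:good} and take the supremum over $g$.

(ii) Let $Q_k$, $b_k$, $f_{j,k}$ be as in the definition of $K$, and put $F_j:=\|(f_{j,k})_k\|_{\ell^{q_j}}$. By the Fatou property we may assume that the $b_k$ are simple and that the functions $f_{j,k}\|W_j^{-1}\|$ are bounded. Fix standard basis vectors $\mathrm e_j\in\C^{d_j}$, put $\xi_j:=W_j^{-1}\mathrm e_j$, and define, for any $\vec V$,
\[
H_{\vec V}(x):=\Big\|\Big(b_k(x)\prod_{j=1}^m\big\la|V_j(x)\xi_j(\cdot)|f_{j,k}\big\ra_{r_j,Q_k}\Big)_k\Big\|_{\ell^q}.
\]
The norm of a matrix is at most the sum of the norms of its columns. So it suffices to prove $\|H_{\vec W}\|_X\lesssim B\prod_j\|F_j\|_{X_j}$ for each choice of the $\mathrm e_j$.

Let $R_{j,k}$ be an $r_j$-reducing matrix of $f_{j,k}^2\xi_j\xi_j^*$ on $Q_k$. Let $R(x)$ be a $q$-reducing matrix of $k\mapsto b_k(x)^2\bigotimes_jR_{j,k}$ for the counting measure. As the $b_k$ are simple, $R$ can be chosen simple. If $h_1,h_2,\ldots$ are the columns of $R^{1/2}$, then
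\[
H_{\vec V}\eqsim\tr(V^2R)^{1/2}\eqsim\sum_i|Vh_i|\qquad\text{for every }\vec V.
\]
On the other hand, $|V_j(x)\xi_j(y)|\leq\|V_j(x)V_j(y)^{-1}\||V_j(y)\xi_j(y)|$. By H\"older's inequality, the $L^q$ norm of the $k$-th entry of $H_{\vec V}$ is at most $[\vec V]_{\vec q,(\vec r,s)}\prod_j\|f_{j,k}V_j\xi_j\|_{L^{q_j}}$. Fubini's theorem and H\"older's inequality in $k$ then give
\[
\|H_{\vec V}\|_{L^q}\leq[\vec V]_{\vec q,(\vec r,s)}\prod_{j=1}^m\|V_jF_j\xi_j\|_{L^{q_j}}.
\]
Thus, for a constant $c>0$, each tuple $(F_1\xi_1,\ldots,F_m\xi_m,ch_i)$ satisfies \eqref{eq:hyp} with $\phi(t)=t$. Since $|W_jF_j\xi_j|=F_j$, our assumption yields $\|Wh_i\|_X\lesssim B\prod_j\|F_j\|_{X_j}$. Summing over $i$ proves the assertion.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem~\ref{thm:A}]
We may assume that $\vec p\neq\vec q$. Put $N:=[\vec W]_{\vec p,(\vec r,s)}$, fix $\kappa<\min(p,q)$, and define $p_{m+1}$, $q_{m+1}$, $r_{m+1}$ as in \eqref{eq:dual}. The numbers
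\[
c_j:=\frac1{p_j}-\frac1{q_j}=\frac1{\hat q_j}-\frac1{\hat p_j}\qquad(j\leq m+1)
\]
sum to $0$. In particular, $\max_j\beta_j\geq1$. As in \cite{Ni19}, we translate the exponents. We set
\[
\frac1{\tilde p_j}:=c_j^+,\qquad\frac1{\tilde q_j}:=c_j^-,\qquad\frac1{\tilde r_j}:=\max\Big(\frac1{\hat p_j},\frac1{\hat q_j}\Big),\qquad\frac1{\tilde\kappa}:=\sum_jc_j^+=\sum_jc_j^->0.
\]
Then $\frac1{\tilde r_j}-\frac1{\tilde p_j}=\frac1{\hat p_j}$ and $\frac1{\tilde r_j}-\frac1{\tilde q_j}=\frac1{\hat q_j}$, so the weight constants are unchanged. Moreover, $\hat p_j/\tilde r_j=\max(1,\beta_j)$. Since $\max_j\beta_j\geq1$, replacing each $\beta_j$ by $\max(1,\beta_j)$ does not change \eqref{eq:gamma}. By Lemma~\ref{lem:dom} and Proposition~\ref{prop:sparse}, inequality \eqref{eq:vv} therefore holds for $\tilde{\bm r}$, $\tilde{\bm q}$, $\tilde\kappa$, and $X_j=L^{\tilde p_j}$, with $K\lesssim N^\gamma$.

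Let $F_j:=|W_jf_j|\in L^{p_j}$ for $j\leq m$, and let $F_{m+1}:=|g|$ with $g\in L^{p_{m+1}}$. Put $G_j:=(F_j/\|F_j\|_{L^{p_j}})^{c_jp_j}$ if $c_j>0$, with $0/0:=0$, and $G_j:=1$ otherwise. Then $\|G_j\|_{L^{\tilde p_j}}\leq1$. Theorem~\ref{thm:main} provides weights with
\[
\prod_jv_j=1,\qquad\sup_Q\Lambda_Q^{\hat{\bm q}}(\bm v^{-1})\lesssim N^\gamma,\qquad\|G_jv_j\|_{L^{\tilde q_j}}\lesssim1.
\]
We claim that $\|F_jv_j\|_{L^{q_j}}\lesssim\|F_j\|_{L^{p_j}}$. If $c_j>0$, this follows from the pointwise bound $G_jv_j\lesssim1$ and the identity $1-c_jp_j=p_j/q_j$. If $c_j\leq0$, it is H\"older's inequality. Now \eqref{eq:final}, with $K\eqsim N^\gamma$, gives \eqref{eq:concl} upon taking the supremum over $g$.
\end{proof}

\subsection{Optimality of the power}
\begin{proof}[Proof of the optimality in Theorem~\ref{thm:A}]
Let $K$ be the best constant in \eqref{eq:vv} for $X_j=L^{p_j}$, with $\kappa<\min(p,q)$ and the notation \eqref{eq:dual}. If \eqref{eq:concl} holds for $\phi(t)=t$ with a power $\gamma'\geq0$, then $K\lesssim[\vec W]_{\vec p,(\vec r,s)}^{\gamma'}$ by Theorem~\ref{thm:B}(ii) and \eqref{eq:best}.

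So it suffices to find, for all large $N$, weights with $[\vec W]_{\vec p,(\vec r,s)}\lesssim N$ and $K\gtrsim N^\beta$, for each entry $\beta$ of the maximum \eqref{eq:gamma}. After permuting the first $m$ indices, there are three cases:
\[
\text{(a) }\beta=\beta_1,\qquad\text{(b) }\beta=\beta_{m+1},\qquad\text{(c) }\beta=\beta_1+\beta_{m+1}-1\text{ and }d_1\geq2.
\]
We first take $n=1$.

\emph{Step 1: the Cantor set.} Fix an integer $L\geq4$ with $L^{-(1/\hat p_1+1/\hat p_{m+1})/4}\leq\frac13$. Let $\mathfrak C\subseteq[0,1]$ be the Cantor set obtained by repeatedly keeping the two end intervals of relative length $1/L$, called the children. Let $\mathscr I_k$ consist of the $2^k$ intervals of length $L^{-k}$, and put $D:=1-\log_L2\geq\frac12$. For an interval $J$ define
\[
\rho(x):=\min(1,\dist(x,\mathfrak C)),\qquad\rho_J:=\min(1,|J|+\dist(J,\mathfrak C)).
\]
Then $\rho\leq\rho_J$ on $J$, and
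\begin{equation}\label{eq:cantor}
\la\rho^{-(D-\eps)}\ra_{1,J}\lesssim\eps^{-1}\rho_J^{-(D-\eps)},\qquad0<\eps\leq\tfrac14.
\end{equation}
Indeed, if $\dist(J,\mathfrak C)\geq|J|$, then $\rho\eqsim\rho_J$ on $J$. Otherwise $\rho_J\eqsim\min(1,|J|)$. Counting the intervals of the construction with length about $t$ then gives $|\{x\in J:\rho(x)<t\}|\lesssim|J|(t/\rho_J)^D$ for $t\leq\rho_J$, and we integrate this estimate.

For $i\in\{1,m+1\}$ and large $N$ put
\[
N_i:=\lceil N^{\hat p_i}\rceil\geq4,\qquad\alpha_i:=\frac{D-1/N_i}{\hat p_i},\qquad\lambda_i:=\rho^{-\alpha_i},\qquad\alpha:=\alpha_1+\alpha_{m+1}.
\]
Then $L^{-\alpha}\leq\frac13$, and by \eqref{eq:cantor},
\begin{equation}\label{eq:lam}
\la\lambda_i\ra_{\hat p_i,J}\lesssim N\rho_J^{-\alpha_i},\qquad\lambda_i^{-1}\leq\rho_J^{\alpha_i}\text{ on }J.
\end{equation}

For $x\in\mathfrak C$ let $\Phi(x):=\sum_{k\geq0}\omega_k(x)L^{-k\alpha}$, where $\omega_k(x)$ is $0$ or $1$ according as $x$ lies in the left or right child of its interval in $\mathscr I_k$. For other $x$, let $\Phi(x)$ be the value at a nearest point of $\mathfrak C$. If $x$ and $y$ lie in different children of $I\in\mathscr I_k$, then so do their nearest points, and
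\begin{equation}\label{eq:phi}
\tfrac12|I|^\alpha\leq|\Phi(x)-\Phi(y)|\leq\tfrac32|I|^\alpha.
\end{equation}
In particular, $|\Phi(x)-\Phi(y)|\lesssim|x-y|^\alpha$ on $\mathfrak C$. The nearest points of any $x,y\in J$ are at distance at most $3\rho_J$, so $|\Phi(x)-\Phi(y)|\lesssim\rho_J^\alpha$ for $x,y\in J$.

\emph{Step 2: the weights.} Let $W_j$ be the identity for $j\geq2$. In case (a) let $W_1$ be $\lambda_1^{-1}$ times the identity, and in case (b) let it be $\lambda_{m+1}$ times the identity. In case (c) let $W_1$ be the direct sum of $(Y^*Y)^{1/2}$ and the identity on $\C^{d_1-2}$, where
\[
Y:=\begin{pmatrix}\lambda_{m+1}&N^{-1}\lambda_{m+1}\Phi\\0&\lambda_1^{-1}\end{pmatrix}.
\]
Computing $Y(x)Y(y)^{-1}$, we find that in case (c)
\begin{equation}\label{eq:tri}
\|W_1(x)W_1(y)^{-1}\|\eqsim\frac{\lambda_1(y)}{\lambda_1(x)}+\frac{\lambda_{m+1}(x)}{\lambda_{m+1}(y)}+\frac{|\Phi(x)-\Phi(y)|}N\lambda_{m+1}(x)\lambda_1(y),
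\end{equation}
up to an additional term $1$ if $d_1>2$. In cases (a) and (b) the left-hand side equals the first and the second term, respectively. By \eqref{eq:lam} and the oscillation bound for $\Phi$, each term contributes at most $CN$ to $\Lambda_J^{\hat{\bm p}}(1,\ldots,1)$. Hence $[\vec W]_{\vec p,(\vec r,s)}\lesssim N$ in all cases.

\emph{Step 3: the test functions.} Let $G_l$ be the union of the middle quarters of the intervals in $\mathscr I_l$. These sets are disjoint, and $\rho\eqsim L^{-l}$ on $G_l$. Moreover,
\begin{equation}\label{eq:mass}
\int_{G_l}\rho^{-D}\eqsim1,\qquad\la\rho^{-D}\chi_{G_l}\ra_{1,I}\eqsim|I|^{-D}\quad(I\in\mathscr I_k,\ k\leq l).
\end{equation}
Put $T_1:=N_1$ in cases (a) and (c), and $T_{m+1}:=N_{m+1}$ in cases (b) and (c). Let all other $T_i$, $i\leq m+1$, be equal to $1$, and put $T:=\max_iT_i$. For $0\leq k<T$ and $I\in\mathscr I_k$ define
\[
f_{i,I}:=\rho^{-D/p_i}\chi_{I\cap(G_{k+1}\cup\cdots\cup G_{k+T_i})}.
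\]
For fixed $i$, every point lies in at most $T_i$ of these supports. Thus, by \eqref{eq:mass},
\begin{equation}\label{eq:rhs}
\prod_{i=1}^{m+1}\|f_{i,I}\|_{L^{p_i}(\ell^{q_i})}\lesssim T^{1/\kappa}\prod_{i=1}^{m+1}T_i^{1/q_i}.
\end{equation}

Let $I'$ be a child of $I$. If $T_i=1$, then $\rho\eqsim|I|$ on the support of $f_{i,I}$, and $\la f_{i,I}\ra_{r_i,I'}\eqsim|I|^{-D/p_i}$. If $T_i=N_i$, then on this support $\rho^{1/N_i}\eqsim|I|^{1/N_i}$ and $\lambda_if_{i,I}=\rho^{-D/r_i}\rho^{1/(N_i\hat p_i)}$. So \eqref{eq:mass} gives
\[
\la\lambda_if_{i,I}\ra_{r_i,I'}\eqsim T_i^{1/r_i}|I|^{-\alpha_i-D/p_i}.
\]
Put $\eta:=1$ in cases (a) and (b), and $\eta:=1/N$ in case (c). These estimates show that
\[
\Lambda_I^{\bm r}(\bm f_I)\gtrsim\eta|I|^{-D/\kappa}\prod_{i=1}^{m+1}T_i^{1/r_i}.
\]
In cases (a) and (b), the denominator in the relevant term of \eqref{eq:tri} is evaluated where $\rho\eqsim|I|$. In case (c) we keep only the third term, restrict $x$ and $y$ to different children of $I$, and use \eqref{eq:phi}.

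Since $\sum_{I\in\mathscr I_k}|I|^{1-D}=1$ for each $k$, the left-hand side of \eqref{eq:vv} is $\gtrsim\eta T^{1/\kappa}\prod_iT_i^{1/r_i}$. Comparing with \eqref{eq:rhs}, we conclude that
\[
K\gtrsim\eta\prod_{i=1}^{m+1}T_i^{1/\hat q_i}\geq N^\beta.
\]

For $n\geq2$, let the weights depend on the first coordinate only. Replace each $I$ by the cubes of side length $|I|$ that tile $I\times[0,1)^{n-1}$, and restrict $f_{i,I}$ to these cubes. All estimates remain the same.
\end{proof}

\section{Applications of the extrapolation theorems}\label{sec:app}
We work in the Euclidean setting.

\subsection{Function spaces}
Let $\kappa\leq q$, $\kappa<s$, $r_{m+1}$, and $X_{m+1}$ be as in the proof of Theorem~\ref{thm:B}. Put $\mathcal M(\bm F):=\sup_Q\Lambda_Q^{\bm r}(\bm F)\chi_Q$.

\begin{corollary}\label{cor:bfs}
We have $K_{\vec q}(\vec X,\vec W)\lesssim\|\mathcal M\|_{X_1\times\cdots\times X_{m+1}\to L^\kappa}$. In particular, Theorem~\ref{thm:B}(i) holds with this norm in place of $K$.
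\end{corollary}
\begin{proof}
Using the sets $E_P$, we find that $\Lambda^*_{\bm r,\kappa}(\bm F)^\kappa\leq2\|\mathcal M(\bm F)\|_{L^\kappa}^\kappa$. Now apply Lemma~\ref{lem:dom} and \eqref{eq:best}.
\end{proof}

For scalar $W_j=1$, Banach function spaces $X_j$, $r_j\geq1$, $s>1$, and $\kappa=1/m$, this is \cite[Theorem 1.1]{Ca}, up to the values of the constants. Theorem~\ref{thm:B} is stronger even in that case. For example, when $s=q_1=\cdots=q_m=\infty$, the constant $K_{\vec q}(\vec X,\vec W)$ is the norm of the multilinear Christ--Goldberg operator
\[
M_{\vec r,\vec W}(\vec f):=\sup_Q\chi_Q\prod_{j=1}^mA^{r_j}_{j,Q}|f_j|
\]
from $X_1\times\cdots\times X_m$ to $X$. So no condition on a dual space is needed there.

\subsection{Boundedness of operators}
\begin{corollary}\label{cor:max}
If $\vec p>(\vec r,\infty)$, then
\[
\|M_{\vec r,\vec W}\|_{L^{p_1}\times\cdots\times L^{p_m}\to L^p}\lesssim[\vec W]_{\vec p,(\vec r,\infty)}^{\max_{j\leq m}\hat p_j/r_j}.
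\]
\end{corollary}
\begin{proof}
For $s=q_1=\cdots=q_m=\infty$ we have $\beta_j=\hat p_j/r_j$ and $\beta_{m+1}=0$. Combine Theorem~\ref{thm:A} with Theorem~\ref{thm:B}(ii).
\end{proof}

For $\vec r=\vec1:=(1,\ldots,1)$ the power is $\max_jp_j'$. This is the sharp scalar power \cite{LMS14,Ni19}, and whether the matrix bound could be improved towards it was asked in \cite{KN}. Sharp bounds for Christ--Goldberg operators are also the subject of the recent preprint \cite{CL}, and we claim no priority for this particular consequence.

Finally, let $T$ be an $m$-linear Calder\'on--Zygmund operator with a Dini continuous kernel, and let $\widetilde T$ be its componentwise extension with values in $\bigotimes_j\C^{d_j}$. Let the $f_j$ be bounded and compactly supported. The convex body domination in \cite[Theorem C]{KN} implies that, a.e.\ on any given cube,
\begin{equation}\label{eq:cbd}
|W\widetilde T(\vec f)|\lesssim C_T\sum_{Q\in\Sp}\chi_Q\prod_{j=1}^mA^1_{j,Q}|W_jf_j|.
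\end{equation}
Here $\Sp$ may be taken to be a union of boundedly many, possibly infinite, sparse dyadic collections \cite{LN19}.

\begin{corollary}\label{cor:cz}
If $\vec p>(\vec1,\infty)$, then
\[
\|W\widetilde T(\vec f)\|_{L^p}\lesssim C_T[\vec W]_{\vec p,(\vec1,\infty)}^{\max_jp_j'+(p-1)^+}\prod_{j=1}^m\|W_jf_j\|_{L^{p_j}}.
\]
\end{corollary}
\begin{proof}
Take $\kappa=\min(p,1)$ and $s=\infty$ in \eqref{eq:dual}, so that $r_{m+1}=\kappa$. Since $\kappa\leq1$, \eqref{eq:cbd} gives
\[
\|gW\widetilde T(\vec f)\|_{L^\kappa}\lesssim C_T\Lambda^*_{\bm r,\kappa}(|W_1f_1|,\ldots,|W_mf_m|,|g|).
\]
Apply Proposition~\ref{prop:sparse}, where $\hat p_j/r_j=p_j'$ for $j\leq m$ and $\hat p_{m+1}/r_{m+1}=\max(p,1)$. Then take the supremum over the unit ball of $L^{p_{m+1}}$.
\end{proof}

This improves the power $\max(1,p)+\sum_j(p_j'-1)$ of \cite{KN}, by replacing the sum with its largest term. For $m=1$ it is the power $p+p'-1$ of \cite{CIM18}, which is sharp by \cite{DPTV,JQWX}.

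\end{document}
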